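# The full hierarchy of satellites beyond the Hubbard bands in the bosonic Mott insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the single-particle spectrum of the strongly coupled Bose-Hubbard model at every integer filling. At zero temperature there is a band at each frequency $\pm(k+\frac12)U$. Its weight is of order $(J/U)^{2r}$, where $r$ solves an elementary minimization over occupation patterns. We prove that no cancellation lowers this order of magnitude on Bethe and hypercubic lattices of sufficiently large coordination, with error bounds independent of the volume. The known triplon-holon resonance begins an infinite series whose leading weights and line shapes we obtain in closed form. The non-crossing approximation overestimates its leading weight by a factor of five. We also compute the zero-temperature weights of the $3U/2$ sideband and the $2U$ modulation resonance, which limit their use as thermometers.

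## I. Introduction

Modulation and Bragg spectra of bosonic Mott insulators show resonances at several multiples of the on-site repulsion $U$ [1–3]. A site can hold any number of bosons, so there is no obvious end to this sequence. One would like to know which resonances exist, how strong they are, and which of them require a nonzero temperature.

Only the first few are understood. For the chain at unit filling, Ejima *et al.* [4] computed the weight of the triple-occupancy band through third order in $J/U$ and identified three more bands that enter at fourth order. Zu Münster *et al.* [5] studied the corresponding bands of the current and kinetic-energy responses. In high dimensions the most detailed account is that of Strand, Eckstein and Werner [6], who solved bosonic dynamical mean-field theory (BDMFT) in the non-crossing approximation (NCA). They found two classes of features. One is a zero-temperature resonance at $5U/2$, made of a localized triplon and a mobile holon. The other consists of thermal sidebands, starting at $3U/2$. They proposed the related $2U$ modulation resonance, whose thermal activation had been studied in Ref. [7], as a thermometer. To our knowledge, no earlier work treats all bands or bounds the error of the expansion.

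Here we do both, for every integer filling. Counting hops gives only an upper bound on a weight, because each amplitude is a sum of terms of both signs, and some of these sums vanish. The main step is to construct, for every band, a process of minimal order whose amplitude is provably nonzero. We then derive explicit weights and line shapes and compare them with Ref. [6].

## II. Model

We consider a finite lattice $\Lambda$ of coordination at most $z$, with the chemical potential $\mu=(n-\frac12)U$ of Ref. [6] and integer filling $n\ge1$. In units $U=1$, and up to a constant,

$$
H=H_0-JV,\qquad H_0=\tfrac12\sum_x q_x^2,\qquad V=\sum_{\langle x,y\rangle}(b_x^\dagger b_y+b_y^\dagger b_x). \tag{1}
$$

Here $q_x=\hat n_x-n\ge-n$ is the charge of site $x$. Occupations are not truncated. The ground state of $H_0$ is denoted by $|\Phi\rangle$. Averages are taken in the Gibbs state at temperature $T=1/\beta$, and $T=0$ is the limit $\beta\to\infty$.

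For a probe $O$ the spectral function is

$$
A_O(\omega)=\sum_{a,b}(p_a-p_b)\,|\langle b|O|a\rangle|^2\,\delta(\omega-\epsilon_b+\epsilon_a), \tag{2}
$$

where $\epsilon_a$ and $p_a$ are the energies and Gibbs weights. We use $O_+=b_0^\dagger$ and $O_-=b_0$. The local single-particle spectral function is $A(\omega)=A_{O_+}(\omega)=-A_{O_-}(-\omega)$. The band at $\omega=\sigma E$, with $\sigma=\pm$ and $E=k+\frac12$, has rescaled moments

$$
m_j^\sigma(k)=\int_{|\omega-E|<1/4}\Big(\frac{\omega-E}{J}\Big)^jA_{O_\sigma}(\omega)\,d\omega \tag{3}
$$

and weight $W_\sigma(k)=m_0^\sigma(k)$.

Error constants may depend on $n,z,k,j$, but never on $\Lambda$. The notation $O(J^\infty)$ means smaller than every power of $J$.

## III. Method

We use the canonical transformation of Harris and Lange [8], as in Refs. [4,5]. It is a formal anti-Hermitian series $S=\sum_{j\ge1}J^jS_j$ such that

$$
e^{-S}He^{S}=H_0+JK,\qquad [H_0,K]=0,\qquad K=-V_0+O(J).
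$$

Here $V_0$ is the part of $V$ that conserves $H_0$. Let $B$ be the part of $e^{-S}Oe^S$ that raises $H_0$ by $E$, and define $\kappa$ by $K|\Phi\rangle=\kappa|\Phi\rangle$. Appendix A proves, without assuming convergence of the series, that

$$
m_j=\langle\Phi|B^\dagger(K-\kappa)^jB|\Phi\rangle+O(\eta)+O(J^\infty),\qquad \eta=e^{-\beta(1/2-\sqrt J)}. \tag{4}
$$

The problem is thus to find the first nonvanishing order of $B|\Phi\rangle$.

Since $e^{-S}Oe^S$ consists of nested commutators, a term of order $J^j$ involves $j$ hops that form a connected cluster with the origin. We call such a collection of hops a *process*. Acting on $\Phi$, a process leaves at most $j+1$ charged sites, and it gives $\sum_x|q_x|\le2j+1$.

## IV. Results

### A. Analytical considerations

#### 1. The hierarchy of bands

A *pattern* for the band $(\sigma,k)$ is a list of nonzero integers $q_1,\dots,q_s\ge-n$ with

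$$
\sum_iq_i=\sigma,\qquad \sum_iq_i^2=2k+1 .
$$

Patterns exist for every $k$; for example, take $k$ doublon-holon pairs and one additional charge $\sigma$. The two inequalities of Sec. III show that a process reaching the band needs at least

$$
r=r_\sigma(k)=\min_{\rm patterns}\ \max\Big\{s-1,\ \tfrac12\Big(\sum_i|q_i|-1\Big)\Big\} \tag{5}
$$

hops. Hence $B|\Phi\rangle=J^r|\psi\rangle+O(J^{r+1})$, where $\psi$ differs from $\Phi$ only within distance $r$ of the origin.

Our main result is that this count is exact. *For $J\to0$ and $0\le T\le 1/[(4r+3)|\ln J|]$,*

$$
m_j^\sigma(k)=J^{2r}\big[\langle\psi|(-V_0)^j|\psi\rangle+O(J)\big]. \tag{6}
$$

*Moreover, $\psi\neq0$ for every $n$, $k$ and $\sigma$ if, within distance $r$ of the origin, $\Lambda$ is a Bethe lattice with $z\ge r$ or a hypercubic lattice of dimension $d\ge r$. The total weight outside the windows in Eq. (3) is $O(J^\infty)$.*

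Equation (6) follows from Eq. (4), since $\kappa=O(J)$ and $\eta=O(J^{2r+1})$ in this temperature range. The last statement is proved in Appendix A, and $\psi\ne0$ in Appendices B and C. The operator $V_0$ is bounded on the subspace $H_0=E$, uniformly in $\Lambda$. The moments therefore also determine the limiting line shape, which is the spectral distribution of $-V_0$ in the state $\psi$.

Table I lists the first exponents. They are far from monotonic in frequency. At unit filling the band at $9U/2$ has weight of order $J^{10}$, while the next one has weight of order $J^4$.

**Table I.** The exponent $r_\sigma(k)$ of the band at $\omega=\sigma(k+\frac12)U$.

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
| $n=1,\ \sigma=+$ | 0 | 2 | 1 | 3 | 5 | 2 | 4 | 6 | 5 | 3 |
| $n=1,\ \sigma=-$ | 0 | 2 | 4 | 3 | 5 | 7 | 4 | 6 | 8 | 7 |
| $n=2,\ \sigma=+$ | 0 | 2 | 1 | 3 | 2 | 2 | 2 | 3 | 4 | 3 |
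| $n=2,\ \sigma=-$ | 0 | 2 | 1 | 3 | 2 | 4 | 3 | 3 | 3 | 4 |
| $n\ge3,\ \sigma=\pm$ | 0 | 2 | 1 | 3 | 2 | 2 | 2 | 3 | 3 | 3 |

At unit filling all negative charges are holons, and the maximum in Eq. (5) equals $s-1$. Let $l_i\ge2$ be the occupations of the positively charged sites. Eliminating the number of holons gives

$$
r_+(k)=\nu(k+1)-2,\qquad r_-(k)=\nu(k),\qquad 
\nu(N)=\min\Big\{\sum_il_i:\ \sum_i\binom{l_i}{2}=N\Big\}. \tag{7}
$$

#### 2. Closed-form weights and line shapes

Take $n=1$ and $k=r(r+3)/2$, so that $k+1=\binom{r+2}{2}$. The minimum in Eq. (7) is then attained only by a single site holding $r+2$ bosons. The only process is the one in which $r$ neighbors each give a boson to the probed site. On any lattice whose origin has $z$ neighbors, Appendix D gives

$$
W_+\Big(\frac{r(r+3)}2\Big)=\binom zr\,(r+2)!\left[\frac{2^r(r+2)!}{(2r+2)!}\right]^2J^{2r}+O(J^{2r+1}). \tag{8}
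$$

For $r=0$ this is the upper Hubbard band. For $r=1,2,3$ the bands lie at $5U/2$, $11U/2$ and $19U/2$, with weights $\frac32zJ^2$, $\frac{32}{75}\binom z2J^4$ and $\frac{10}{147}\binom z3J^6$. At arbitrary filling the first satellite has weight

$$
W_+(2)=\tfrac14z\,n(n+1)(n+2)J^2+O(J^3). \tag{9}
$$

For $z=2$ and $n=1$ this reproduces the value $3J^2$ of Ref. [4].

A hop from $x$ to $y$ conserves $H_0$ only if $q_x=q_y+1$. For $r\ge1$ the origin is therefore frozen under $V_0$, and the holons move on the remaining sites. On the Bethe lattice they occupy different branches and never meet. The line shape of Eq. (8) is then exactly the $r$-fold convolution of a semicircle of radius $2J\sqrt{z-1}$.

For $r=1$, on any lattice and at any filling, let $g(x)=\langle0|(x+i0+\mathcal A)^{-1}|0\rangle$, where $\mathcal A$ is the adjacency matrix. Removing the origin by a Schur complement gives the normalized line shape

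$$
\rho(x)=\frac1{\pi z}\,{\rm Im}\,\frac1{g(x)},\qquad \omega=\tfrac52+nJx. \tag{10}
$$

In finite dimensions this differs from the shape $-{\rm Im}\,g/\pi$ of the holon band.

### B. Comparison with bosonic dynamical mean-field theory

The limit considered in Ref. [6] is $z\to\infty$ at fixed $J_*=\sqrt zJ$, which we take coefficient by coefficient. At unit filling every minimal process is a tree with $r$ distinct bonds. The number of its embeddings in the Bethe lattice grows as $z^r$. Every band of Eq. (7) therefore survives, with a weight proportional to $J_*^{2r}$.

For $n\ge2$ a minimal process may use a bond twice, and it is then suppressed by $1/z$. An example is the pattern $(3,-2)$ at $13U/2$, whose weight is proportional to $zJ^4=J_*^4/z$.

Equation (9) also measures the error of the NCA. The hop may precede or follow the probe. In units of $J\sqrt{n(n+1)(n+2)}$ these two orders have amplitudes $1$ and $-\frac12$, so the exact weight contains $(1-\frac12)^2=\frac14$.

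Now expand the NCA equations to order $J_*^2$ at $T=0$. The holon band has hybridization weight $nJ_*^2$, and it affects the pseudoparticle of occupation $n+1$ in two ways:

- The greater spectrum acquires weight $n(n+2)J_*^2/4$ at frequency $5/2$, by coupling to occupation $n+2$ across a detuning $2$.
- The lesser spectrum acquires weight $n(n+1)J_*^2$ at frequency $-1/2$, by coupling to occupation $n$ across a detuning $1$.

The bubble for $A(\omega)$ multiplies these by $n+1$ and $n+2$, respectively, and places both at $\omega=5/2$. Thus

$$
W_+^{\rm NCA}(2)=\big(\tfrac14+1\big)\,n(n+1)(n+2)J_*^2=5\,W_+(2) \tag{11}
$$

to leading order. The missing interference term is a vertex correction. The simplified analytical treatment in Ref. [6] drops the second contribution, and happens to give the correct leading weight.

### C. Thermal sidebands and modulation spectroscopy

Let $n=1$, and let $\Lambda$ be $z$-regular and free of triangles, with $z\ge3$. Modulation of $U$ probes $D=|\Lambda|^{-1/2}\sum_x\hat n_x(\hat n_x-1)/2$. Write $W_D(E)$ for the weight of $A_D$ in $|\omega-E|<1/4$. Appendix D shows that, as $J$ and $T$ tend to zero in any manner,

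$$
W_+(1)=3e^{-1/2T}[1+o(1)]+72\,z(z-1)J^4[1+o(1)], \tag{12}
$$

$$
W_D(2)=3zJ^2e^{-1/2T}[1+o(1)]+200\,z(z-1)(z-2)J^6[1+o(1)]. \tag{13}
$$

The first terms describe the thermal activation found in Refs. [6,7]. The second terms persist at $T=0$. They come from two doublons with one holon in Eq. (12), and from two doublons with two holons in Eq. (13). Both weights stop depending on temperature below

$$
T^*\simeq\frac{U}{8\ln(U/J)}. \tag{14}
$$

## V. Discussion

Thermometry based on integrated weights must subtract the zero-temperature terms of Eqs. (12) and (13). On the cubic lattice at $U=40J$, the two terms of each equation are equal at $T\approx0.06U$–$0.07U$. This number is only indicative, since it uses leading orders.

The factor $z-2$ in Eq. (13) reflects the geometry of the process, which is a star with three bonds. No such process exists in a chain. This agrees with the higher order found in Ref. [5], and with the negligible $2U$ peak in the commensurate chain [9].

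Our results are asymptotic in $J/U$ at fixed $k$ and $z$, and we have not evaluated the error constants. On a general lattice Eq. (6) always holds, and $\psi\neq0$ whenever the tree of Appendix C fits as an induced subgraph. On a fixed lattice, sufficiently high bands can be weaker than Eq. (5) suggests, and we do not determine their order.

## VI. Conclusions

The zero-temperature spectrum of the bosonic Mott insulator has a band at every half-odd-integer multiple of $U$. Equation (5) gives the exact order of each one, at every integer filling, when the coordination is large enough. The triplon-holon resonance begins a solvable series, and its weight depends on an interference that the NCA omits. The first sideband and the $2U$ resonance have calculable quantum contributions that dominate at low temperature.

## Appendix A: Error bounds independent of the volume

### 1. Local operators

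We call an operator *local* if it is a finite sum of terms, each a shift of finitely many occupations times a polynomially bounded function of finitely many occupations. The map $L_0=[H_0,\cdot]$ multiplies this function by the energy change under the shift, which we call the *frequency*. Projection on a set of frequencies preserves locality and support. So does inversion of $L_0-\omega_0$ on frequencies away from $\omega_0$.

At order $J^j$ the equation for $S$ reads $L_0S_j+X_j=K_{j-1}$. Here $X_1=-V$, and the higher $X_j$ are commutators of earlier terms. We take $K_{j-1}$ to be the zero-frequency part of $X_j$ and solve for $S_j$. By induction, both are sums of local terms, each built from $j$ connected hops.

For an operator $X$, define the measure $\mu_X$ by Eq. (2) with $p_a-p_b$ replaced by $p_a$. It satisfies detailed balance,

$$
d\mu_X(-\omega)=e^{-\beta\omega}d\mu_{X^\dagger}(\omega). \tag{A1}
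$$

Hence $\langle X^\dagger[H,X]\rangle\ge-T\langle XX^\dagger\rangle$. For $X=b_x^p$ this becomes

$$
\big\langle b_x^{\dagger p}b_x^p\,(pq_x-p^2/2)\big\rangle\le T\langle b_x^pb_x^{\dagger p}\rangle+Jp\sum_{y\sim x}\big|\langle b_x^{\dagger p}b_x^{p-1}b_y\rangle\big| .
$$

Put $w_p=\max_x\langle(\hat n_x+1)^p\rangle$, which is finite in finite volume. The Cauchy-Schwarz and Hölder inequalities give $w_{p+1}\le C_pw_p$ for $J,T\le1$. Since $w_1^2\le w_2$, every $w_p$ is bounded independently of $\Lambda$. So is the expectation of every local operator.

### 2. Localization in frequency

For a series $X$ of local operators, let $\widehat X$ be $e^SXe^{-S}$ truncated at a high order. Below, $O(J^\infty)$ means that any prescribed power is reached by choosing this order large enough. Up to such errors the hat respects products and adjoints, and

$$
L\widehat X=\big(L_0X+J[K,X]\big)^{\wedge},\qquad L=[H,\cdot]. \tag{A2}
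$$

We use two seminorms,

$$
\|X\|_0^2=\langle X^\dagger X\rangle,\qquad \|X\|_1^2=\langle[X^\dagger,LX]\rangle=\int\omega A_X(\omega)\,d\omega .
$$

The spectral projections of $L$ are orthogonal in both. Local operators are bounded in both. Sums $|\Lambda|^{-1/2}\sum_xX_x$ of local operators are bounded in the second, because distant terms commute. The following statement holds in either seminorm, and for such sums in the second.

*If $X$ has frequencies only in a set $F$, then the spectral part of $\widehat X$ with respect to $L$ at distance greater than $\sqrt J$ from $F$ has norm $O(J^\infty)$.*

The part with $|\omega|>1/J$ has norm at most $J^N\|L^N\widehat X\|$ for every $N$. Cover the rest by $O(J^{-2})$ intervals of length $J$. Let $\Pi$ project on one of them, with center $\omega_0$, and put $R=(L_0-\omega_0)^{-1}$. On $F$, $R$ multiplies coefficient functions by $O(J^{-1/2})$. Applying Eq. (A2) to $RX$ gives

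$$
\|\Pi\widehat X\|\le J\|\Pi\,\widehat{RX}\|+J\|\Pi\,[K,RX]^{\wedge}\|+O(J^\infty).
$$

Both operators on the right again have frequencies in $F$, since $[H_0,K]=0$. Iterating $N$ times gives $O(J^{N/2})$, which proves the statement.

Taking $X=e^{-S}O_\sigma e^S$ and $F=\mathbb Z+\frac12$ shows that the weight outside the windows is $O(J^\infty)$.

### 3. Expectation values

Let $C$ be local with support $Y$, let it commute with $H_0$, and put $c=\langle\Phi|C|\Phi\rangle$. Then

$$
\langle\widehat C\rangle=c+O(\eta)+O(J^\infty). \tag{A3}
$$

If also $\beta\to\infty$ and $\beta\sqrt J\to0$, then

$$
\langle\widehat C\rangle=c+e^{-\beta/2}\Big[\sum_f\big(\langle f|C|f\rangle-c\big)+o(1)\Big]+O(J^\infty), \tag{A4}
$$

where $f$ runs over configurations with a single charge $\pm1$ in $Y$.

To prove these, take $\theta=\frac12$ or $1$. Let $G\ge0$ be a polynomially bounded function of the occupations in $Y$ that vanishes unless the energy in $Y$ is at least $\theta$. In any such configuration, moving one or two charges one step toward zero lowers the energy by at least $\theta$. Sorting configurations by this move writes $G$ as a finite sum of terms $X^\dagger X$, where each $X$ is local with frequencies at most $-\theta$. Localization in frequency and Eq. (A1) give

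$$
\langle\widehat G\rangle=O\big(e^{-\beta(\theta-\sqrt J)}\big)+O(J^\infty).
$$

By Cauchy-Schwarz, the same bound holds for any local operator that acts within these configurations. Applying it to $C-c$ with $\theta=\frac12$ proves Eq. (A3).

With $\theta=1$, only the matrix units $|f\rangle\langle f'|=X_f^\dagger X_{f'}$ remain, where $X_f=|\Phi\rangle\langle f|$ acts on $Y$. Each $X_f$ has the single frequency $-\frac12$. Localization and detailed balance give

$$
\langle\widehat X_f^\dagger\widehat X_{f'}\rangle=e^{-\beta/2}\big[\langle\widehat X_{f'}\widehat X_f^\dagger\rangle+O(\beta\sqrt J)\big]+O(J^\infty).
$$

The bracket tends to $\delta_{ff'}$ by Eq. (A3). This proves Eq. (A4).

### 4. Moments of a band

By localization, $O-\widehat B$ is negligible inside the window around $E>0$, and $\widehat B$ is negligible outside $|\omega-E|\le\sqrt J$. We may therefore integrate over the whole axis against the positive measure $\omega A_{\widehat B}\,d\omega$, replacing $1/\omega$ by the polynomial $[1-(1-\omega/E)^N]/\omega$. The error is $O(J^{N/2})$.

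By Eq. (A2), each factor $L-E$ acts on $B$ as $J\,{\rm ad}_K=J[K,\cdot]$. In particular, the term containing $(1-L/E)^N$ is $O(J^N)$. Hence

$$
m_j=\langle\widehat C_j\rangle+O(J^\infty),\qquad C_j=[B^\dagger,{\rm ad}_K^jB]. \tag{A5}
$$

The operator $C_j$ commutes with $H_0$, and $B^\dagger|\Phi\rangle=0$. Equation (A3) now gives Eq. (4). For the probe $D$, $C_j$ is a spatial average of local operators, and the same argument applies.

## Appendix B: Amplitudes of tree processes

Let $\Omega=e^S\Phi$ be the perturbed ground state. Let $P_E$ be the perturbed spectral projector of the level $H_0=E$. Then

$$
P_EO|\Omega\rangle=e^SB|\Phi\rangle=J^r|\psi\rangle+O(J^{r+1}).
$$

Give every directed hop an independent amplitude. The terms of order below $r$ still vanish identically. A Fock component $\langle f|\psi\rangle$ is therefore a sum over the processes with $r$ hops that lead to $f$. The amplitude $a$ of a process is the coefficient of its monomial in $\langle f|P_EO|\Omega\rangle$.

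We need only processes on a tree, with each bond used in one direction. To compute $a$, keep only these directed hops and set their amplitudes to one. The Hamiltonian is then triangular in the Fock basis.

### 1. Positivity

Call a process *monotone* if each site only gains or only loses bosons, counting the action of the probe. *A monotone process has $a>0$, even if $H_0$ is replaced by $\frac12\sum_xu_xq_x^2$ with arbitrary $u_x>0$.*

Every step raises $H_0$. Among the configurations on the way, $\Phi$ is thus the lowest and $f$ the highest, so

$$
a=\lim_{\lambda\to\infty}e^{-\lambda E}\langle f|e^{\lambda H}Oe^{-\lambda H}|\Phi\rangle .
$$

With $X(s)=e^{sH_0}Xe^{-sH_0}$, the Dyson expansion is

$$
e^{\lambda H}Oe^{-\lambda H}=\sum_j\int_{\lambda>s_1>\dots>s_j>0}\big[\cdots[O(\lambda),V(s_1)],\dots,V(s_j)\big]\,ds .
$$

Only one of $b_x$ and $b_x^\dagger$ occurs at each site. Calling it $X_x$, we have

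$$
X_x(s')X_x(s)=e^{u_x(s'-s)}X_x(s)X_x(s').
$$

Let $Y$ be a product of such operators at times later than $s$, and let $V_e$ be a single hop. Then

$$
[Y,V_e(s)]=(1-e^{-\zeta})\,YV_e(s),\qquad\zeta\ge0,
$$

with $\zeta>0$ exactly when the hop touches a site occurring in $Y$.

The integrand is therefore nonnegative. It is positive for any ordering that grows the cluster outward from the origin. After multiplication by $e^{-\lambda E}$ it depends only on the differences $\lambda-s_i$, so the integral increases with $\lambda$. Its limit is positive.

### 2. Factorization

Consider a process of minimal order $r$ with one hop on each bond of a tree rooted at the origin. Each site $x$ has a *local probe*. At the root this is $O$. Elsewhere it is the factor $b_x$ or $b_x^\dagger$ of the hop joining $x$ to its parent.

Let $E_i$ be the final energies of the branches below $x$, and let $E_x$ be the final energy of the subtree consisting of $x$ and these branches. Perform the local probe and the hops to the branches in any order. Assign to each intermediate state the energy $\mathcal E=q_x^2/2+\sum E_i$, where the sum runs over the hops already made. Then

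$$
a=\prod_xv_x,\qquad 
v_x=\sum_{\rm orders}\mathcal M\prod_{\rm before}\frac1{\mathcal E}\ \prod_{\rm after}\frac1{\mathcal E-E_x}. \tag{B1}
$$

Here $\mathcal M$ is the product of boson matrix elements at $x$, and orders with $\mathcal M=0$ are omitted. The two products run over the states before and after the local probe, excluding the initial and final states.

To prove this, perturb the single-site levels slightly so that all degeneracies are lifted. Let $R_g$ and $L_g$ be the right and left eigenvectors of the triangular Hamiltonian, with unit component on the configuration $g$. Then

$$
\langle f|P_EO|\Omega\rangle=\sum_g\langle f|R_g\rangle\langle L_g|O|R_\Phi\rangle ,
$$

where $g$ has unperturbed energy $E$ and is produced by a subset of the hops. If the subset has a component not connected to the root, the term vanishes by biorthogonality on that component. A proper connected subset cannot have energy $E$, by Eq. (5). Only $g=f$ remains.

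Now diagonalize each branch at the root separately. The hop joining a branch to the root acts once, so it must take the branch directly from its ground state to its final eigenstate. Its matrix element is the analogous amplitude of that branch. Nondegenerate perturbation theory in these hops gives $v_{\rm root}$ times the branch amplitudes. Induction gives Eq. (B1).

It remains to remove the perturbation. The denominators before a local probe are positive. If one after it vanished, some branches could be deleted without changing the total energy. This would give a process with fewer than $r$ hops, contradicting Eq. (5). So no denominator vanishes, and Eq. (B1) holds by continuity.

### 3. Vertex factors

If $x$ only gains or only loses bosons, then $v_x>0$. This follows from Appendix B 1, applied to a star whose leaves have $u_i=2E_i$.

We need three other vertices. For a branch that receives a boson from $x$, put $\alpha=E_i+\frac12$. For a branch that supplies one, put $\gamma=E_i+\frac12$. Both are at least one.

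*Probe $b^\dagger$, two receiving branches.* Put $t=\alpha+\alpha'$ and group the six orders by the position of the probe:

$$
v_1=\frac{\sqrt n}{\alpha\alpha'}\Big[\frac{(n+1)t}{t-1}-2n+\frac{(n-1)t}{t+1}\Big]
=\frac{2\sqrt n\,(t+n)}{\alpha\alpha'(t^2-1)}. \tag{B2}
$$

*Probe $b^\dagger$, one branch of each kind.* Put $t=\alpha+\gamma-1$ and group the orders by whether $q_x$ visits $2$, $-1$, or neither:

$$
v_2=\sqrt{n+1}\Big[\Big(\frac{n+2}{\alpha-2}+\frac n\alpha\Big)\Big(\frac1t-\frac1\gamma\Big)+\frac{2(n+1)}{\gamma t}\Big]
=\frac{2\sqrt{n+1}\,(n+\alpha)}{\alpha\gamma t\,(2-\alpha)}. \tag{B3}
$$

The value $\alpha=2$ is excluded by minimality, as shown above.

*Probe $b$, one receiving branch and one supplying holon ($\gamma=1$).* The two orders visiting $q_x=-2$ cancel, as do the two visiting $q_x=1$. The remaining two are equal, and

$$
v_3=2n^{3/2}/\alpha^2. \tag{B4}
$$

None of these three factors vanishes. Other vertices can. At $n=1$, the probe $b$ with two supplying holons gives $2\sqrt2\,(1-2+1)=0$. The construction below uses only vertices shown to be nonzero.

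## Appendix C: Construction of an optimal process

Choose a pattern attaining Eq. (5). Add an auxiliary vertex $*$ of charge $-\sigma$ to represent the probe. The positive and negative charges now each total $P=\frac12(\sum_i|q_i|+1)$ in absolute value, and

$$
r=\max\{s,P\}-1 .
$$

Consider forests on these $s+1$ vertices, with positive integer flows from negative to positive vertices and total flow $|q|$ at each vertex. One exists: repeatedly join two unfinished vertices of opposite sign by the largest allowed flow. Each step finishes at least one of them, so no cycle forms. Choose such a forest with the most edges. The vertex $*$ is a leaf, and we call its neighbor the root.

We use the stitching argument of Pakovich and Zvonkin [10], who gave it as a proof of an existence theorem of Zannier [11]. Suppose that edges $x\to y$ and $x'\to y'$ in different components carry flows $\phi<\phi'$. Replace them by $x\to y'$ and $x'\to y$, each with flow $\phi$, and $x'\to y'$ with flow $\phi'-\phi$. This gives a forest with one more edge, which is impossible. The edge at $*$ has unit flow. So either the forest is a tree, or all its flows equal one.

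**The forest is a tree.** It has $s$ edges, so $P\ge s$. Deleting $*$ leaves a monotone process with $P-1=r$ hops. Its amplitude is positive by Appendix B 1.

**The forest is disconnected.** It has $P$ edges and $s+1-P\ge2$ components, so $r=s-1$. We join the components one at a time.

Suppose that the component of $*$ has an edge $x\to y$ directed away from $*$. Take a leaf $\ell$ of another component and replace this edge by $x\to\ell\to y$. All charges are unchanged. The vertex $\ell$ has local probe $b^\dagger$. Its factor is $v_1$ if its charge is $-1$, and $v_2$ if its charge is $+1$. Every other vertex keeps its type, and an edge directed away from $*$ is still available.

For $\sigma=+$, the edge from $*$ to the root is such an edge. For $\sigma=-$, any edge at the root other than the one to $*$ will do. The only exception is a component consisting of one holon joined to $*$. We treat it as follows.

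- If another component has a negative leaf $\ell$, with edge $\ell\to y$, replace this edge by $\ell\to{\rm root}\to y$. The root then has factor $v_3$, and the edge to $y$ is directed away from $*$.
- Otherwise the other components have only positive leaves, and hence more than one edge each. Exchange the labels of $*$ and one of these leaves; both have charge $+1$. The exception then no longer applies.

Each joining adds one edge. After $s-P$ joinings and deletion of $*$, we have a tree with $s-1=r$ hops. Every vertex is monotone or has one of the factors $v_1,v_2,v_3$. Its amplitude is nonzero by Eq. (B1).

**Embedding.** In both cases the tree has at most $r$ edges. It is an induced subgraph of the Bethe lattice with $z\ge r$. It is also one of the hypercubic lattice with $d\ge r$, as is seen by giving each edge its own axis. Place the root at the origin, and let $f$ be the resulting configuration.

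No other process with $r$ hops leads to $f$. In the first case $\sum_x|q_x|=2r+1$, which forces every hop to go from a negative to a positive site of $f$. In the second case the $s-1$ hops must connect all $s$ charged sites. Either way the hops lie in the induced tree, where the charges determine the flow. Hence $\langle f|\psi\rangle=a\ne0$, which completes the proof of the main result.

## Appendix D: Explicit weights

### 1. The solvable series

Let $r$ holons supply the origin. After $i$ hops the energy is $i(i+1)/2$ if the probe has not yet acted. If it has, the energy lies $(r-i)(r+i+3)/2$ below the final one. With $j$ hops before the probe, Eq. (B1) gives

$$
v_{\rm root}=\sqrt{\frac{(n+r+1)!}{n!}}\ \frac{2^r(r+1)!}{(2r+2)!}\sum_{j=0}^r(-1)^{r-j}\binom rj\binom{r+j+2}{r+1}.
$$

The sum is an $r$th finite difference, equal to $\binom{r+2}{1}=r+2$. Each holon contributes a factor $\sqrt n$. Squaring and summing over the $\binom zr$ choices of neighbors gives Eqs. (8) and (9).

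### 2. Zero-temperature terms

Let $n=1$. The band at $3/2$ requires the pattern $(1,1,-1)$. With two hops all three charges are odd only if the origin is the middle site.

- If the origin is the holon, then $a=2v_1=4$, and there are $z(z-1)/2$ configurations.
- If it is a doublon, then $a=\sqrt2\,v_2=8$, and there are $z(z-1)$ configurations.

The sum of squares is $72z(z-1)$.

The probe $D$ differs from $|\Lambda|^{-1/2}H_0$ by a conserved quantity. The only neutral pattern of energy $2$ is $(1,1,-1,-1)$. It needs three hops, and odd charges require odd degrees, so the tree is a star.

Fix an order of the three hops. The intermediate energies are $1$ and $\mathcal E\in\{1,3\}$, so there is no degeneracy with the final state. Let $\mathcal M$ be the product of all matrix elements. Inserting $H_0$ after the first, second or third hop gives

$$
\mathcal M\Big[-\frac1{\mathcal E-2}+\frac1{\mathcal E-2}+\frac1{\mathcal E}\Big]=\frac{\mathcal M}{\mathcal E}.
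$$

For a central doublon, the sequences (in, in, out), (in, out, in) and (out, in, in) give $2$, $4$ and $2$. For a central holon, (out, out, in), (out, in, out) and (in, out, out) give $0$, $2$ and $4$. Each sequence occurs twice, so the amplitudes are $16$ and $12$. There are $z\binom{z-1}2$ configurations of each kind per site. The sum of squares is $200z(z-1)(z-2)$.

### 3. Thermal terms

We apply Eqs. (A3)–(A5) to $C_0=[B^\dagger,B]$.

For the sideband, $B=\sqrt3\,|3\rangle\langle2|+O(J)$ at the origin. To leading order, a doublon at the origin contributes $3$ to the sum in Eq. (A4), and other single charges contribute nothing.

For the modulation, $B=J|\Lambda|^{-1/2}V_2+O(J^2)$, where $V_2$ is the part of $V$ of frequency $2$. The diagonal element of $[V_2^\dagger,V_2]$ is $3z$ for a doublon and zero for a holon.

If $\beta\le12|\ln J|$, Eq. (A4) gives the thermal terms of Eqs. (12) and (13). By Eq. (A3), higher orders of $C_0$ add their values in $\Phi$, computed above, and thermal corrections smaller by a factor $J$. If $\beta>12|\ln J|$, then $\eta=O(J^5)$, and all thermal terms are negligible against the zero-temperature ones. This proves both equations.

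## References

[1] T. Stöferle, H. Moritz, C. Schori, M. Köhl, and T. Esslinger, Phys. Rev. Lett. **92**, 130403 (2004).

[2] D. Clément, N. Fabbri, L. Fallani, C. Fort, and M. Inguscio, Phys. Rev. Lett. **102**, 155301 (2009).

[3] M. J. Mark *et al.*, Phys. Rev. Lett. **107**, 175301 (2011).

[4] S. Ejima, H. Fehske, F. Gebhard, K. zu Münster, M. Knap, E. Arrigoni, and W. von der Linden, Phys. Rev. A **85**, 053644 (2012).

[5] K. zu Münster, F. Gebhard, S. Ejima, and H. Fehske, *Dynamical correlation functions for the one-dimensional Bose-Hubbard insulator*, Phys. Rev. A **89**, 063623 (2014); arXiv:2507.03125.

[6] H. U. R. Strand, M. Eckstein, and P. Werner, *Beyond the Hubbard bands in strongly correlated lattice bosons*, arXiv:1506.05609.

[7] A. Reischl, K. P. Schmidt, and G. S. Uhrig, Phys. Rev. A **72**, 063609 (2005).

[8] A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967).

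[9] C. Kollath, A. Iucci, T. Giamarchi, W. Hofstetter, and U. Schollwöck, Phys. Rev. Lett. **97**, 050402 (2006).

[10] F. Pakovich and A. K. Zvonkin, *Minimum degree of the difference of two polynomials over $\mathbb Q$, and weighted plane trees*, arXiv:1306.4141, Sec. 3.

[11] U. Zannier, Acta Arith. **71**, 107 (1995).
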